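\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\CO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\ree}{\mathrm{re}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\tp}{top}
\newenvironment{stmt}[1]{\textbf{#1.}\ \itshape}{\par}

\begin{document}

\title[Affine vertex superalgebras of admissible level]
{Affine vertex superalgebras of admissible level:
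a direct proof of the Gorelik--Kac theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik and Kac showed that, at an admissible level, modules over a simple
affine vertex superalgebra are recognized by their restriction to one even
affine subalgebra, and deduced an analogue of Arakawa's theorem. We give
short proofs of both results in their full generality. Two linear estimates
on weights replace the Enright functors and the classifications of integral
root systems and of admissible levels.
\end{abstract}

\keywords{Kac-Moody superalgebra, admissible level, vertex algebra,
vacuum module}

\maketitle

\section{Introduction}
Let $\fg=\dot\fg^{(1)}$ be an indecomposable non-twisted affine Kac-Moody
superalgebra, different from $D(2|1,a)^{(1)}$. Its even roots of positive
square length form the set $\Delta^\#$ of real roots of an affine Lie algebra
$\fg^\#\subset\fg$. The vacuum module $V^k$ of level $k$ is a vertex
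superalgebra $V^k(\fg)$, and it contains $V^k(\fg^\#)$. Let $J$ and $J^\#$
be the maximal proper submodules of these two vacuum modules, so that the
simple quotients are $V_k(\fg)=V^k(\fg)/J$ and
$V_k(\fg^\#)=V^k(\fg^\#)/J^\#$.

\subsection{}
For Lie algebras, admissible modules were introduced by Kac and
Wakimoto~\cite{KW88},\cite{KW89}. The highest weight $V_k(\fg)$-modules of
admissible level were found by Adamovi\'c and Milas~\cite{AM} for
$\fsl_2^{(1)}$ and by Arakawa~\cite{A} in general. For superalgebras, Gorelik
and Serganova treated non-negative integral levels in~\cite{GS18} and
$\osp(1|2n)^{(1)}$ in~\cite{GS22}. The general case is the following theorem
of Gorelik and Kac (\cite{GK}, Theorem 7.3.1 and Proposition 7.4.1). Their
definition of admissibility, and of the sets $\Delta_\xi$ and $\Delta_N$, is
recalled in \S\,\ref{defadm}.

\subsection{}\label{thm1}
\begin{stmt}{Theorem}
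Let $k$ be an admissible level for $\fg$. Then $k$ is admissible for
$\fg^\#$, and $J$ is generated by $J^\#$. A $V^k(\fg)$-module is a
$V_k(\fg)$-module if and only if its restriction to $\fg^\#$ is a
$V_k(\fg^\#)$-module.
\end{stmt}

\medskip
It leads to an Arakawa-type theorem (\cite{GK}, Theorem 7.3.2).

\subsection{}\label{thm2}
\begin{stmt}{Theorem}
Let $k$ be an admissible level and let $N\in\CO$ be an indecomposable
$\fg$-module of level $k$. Consider the conditions
\begin{itemize}
\item[(a)] $N$ is admissible, and $\Delta_N\cap\Delta^\#$ is isometric to
$\Delta_{k\Lambda_0+\rho}\cap\Delta^\#$;
\item[(b)] $N$ is a $V_k(\fg)$-module.
\end{itemize}
Then {\rm (a)} implies {\rm (b)}. Conversely, {\rm (b)} implies {\rm (a)},
unless $\dot\fg=\osp(3|2)$ and $k$ is not principal.
\end{stmt}

\subsection{}
The proof in~\cite{GK} replaces an irreducible $\fg$-module by a module over a
second Kac-Moody superalgebra $\fg'$. The existence of $\fg'$ rests on a
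classification of root subsystems (Appendix B there). Enright functors then
turn admissibility into partial integrability over $\fg'$ (Sections 4, 5), and
the integrable case is handled with a special base for each affine root system
(Appendix A). Theorem~\ref{thm2} requires, in addition, the list of admissible
levels and a separate study of $B(m|n)^{(1)}$ (Section 8).

In this note Theorems~\ref{thm1} and~\ref{thm2} are proved without any of
these steps. (We neither use nor reprove the results of~\cite{GK} on $\fg'$.)
Apart from standard facts on root systems and on the category $\CO$, we quote
the theorems of Kac--Wakimoto, Arakawa and Kac--Kazhdan stated in
\S\,\ref{quoted}; the original proof uses all three as well. The argument has
the following ingredients.
\begin{itemize}
\item[$\bullet$] Lemma~\ref{lemres} reads off the $\fg^\#$-module structure of
an admissible module from its character. It gives $J^\#\subset J$.
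\item[$\bullet$] Lemma~\ref{lemdeg} bounds the highest weight of a subquotient
of $V^k$ in terms of its degree.
\item[$\bullet$] Lemma~\ref{lemlev} bounds the same weight in terms of $k$,
assuming anti-invariance under a single reflection. This is the main point.
It is proved by taking the leading terms of the character with respect to a
grading which the reflection preserves.
\end{itemize}
In positive degree the two bounds are incompatible with the eigenvalue of the
Casimir operator. The estimate of this eigenvalue is a calculation in finite
root systems, given in Appendix~\ref{app}.

\subsubsection{Comment}
Playing dominance against the Casimir operator is the classical method
of~\cite{Kbook}, Chapter 10. For partially integrable vacuum modules over
superalgebras it appears in~\cite{GK15}, \cite{GS18} and~\cite{GK},
Proposition A.3. The invariance of the odd part of the Weyl denominator is also
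exploited in~\cite{GK}, Appendix A. Lemma~\ref{lemres} is a variant
of~\cite{GK}, Theorem 5.5.1, with a different proof. Lemma~\ref{lemstep} and the
idea of its proof are from~\cite{GK}, Lemma 4.1.7.

\subsection{Index of notation}\mbox{}
\begin{center}
\begin{tabular}{lcl}
$\dD^\#$, $\ol\mu$, $\deg$, $h^\#$, $\rho^\#$, $W[S]$, adapted system
 && \ref{notation}\\
$\CO$, $Z(N)$, $R(\lambda)$, $I_\xi$, closed set, $\Delta_\xi$, $\Delta_N$
 && \ref{defadm}\\
dominant weight, step && \ref{quoted}\\
$\Gamma$, $R$, $q$, $u$, $\vth$, $\gamma$ && \ref{level}\\
$\kappa$, $\|\mu\|$, $h'$, $d$, $E$, $F$ && \ref{notvac}
\end{tabular}
\end{center}

\section{Preliminaries}
If $\dot\fg$ is a Lie algebra, then $\fg^\#=\fg$, Theorem~\ref{thm1} is empty,
and Theorem~\ref{thm2} is Arakawa's theorem. We exclude this case from now on.

\subsection{Notation}\label{notation}
The ground field is $\mathbb C$. Let $\fh$ be the Cartan subalgebra of $\fg$,
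and let $\Delta$, $\dD$ be the root systems of $\fg$, $\dot\fg$. Then
$\Delta^{\ree}=\dD+\ZZ\delta$; by an isotropic root we always mean a real one.
We put $\deg(j\delta+\mu):=j$ for $\mu\in\ZZ\dD$.

The algebra $\fg^\#$ is the affinization of a simple ideal $\dot\fg^\#$ of
$\dot\fg_{\ol 0}$, whose root system is denoted by $\dD^\#$. The long roots of
$\dD^\#$ have square length $2$. By~\cite{Ksuper} the possibilities are as
follows, $h^\vee$ being the dual Coxeter number of $\fg$.
$$
\begin{array}{|c|l|c|c|}
\hline
 & \dot\fg & \dot\fg^\# & h^\vee\\
\hline
1 & \fsl(m|n),\ m>n;\quad \fgl(m|n),\ m=n\geq2 & \fsl_m & m-n\\
2 & \osp(M|2n),\ M\geq 2n+2,\ (M,n)\neq(4,1) & \fso_M & M-2n-2\\
3 & \osp(M|2n),\ M\leq 2n+1,\ (M,n)\neq(2,1) & \fsp_{2n} & n+1-M/2\\
4 & F(4) & \fso_7 & 3\\
5 & G(3) & G_2 & 2\\
\hline
\end{array}
$$
For $\mu\in\RR\dD$ let $\ol\mu$ be its orthogonal projection to $\RR\dD^\#$.
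For $S\subset\Delta^\#$ let $W[S]$ be the group generated by the reflections
$s_\alpha$, $\alpha\in S$.

Each positive system $\dD^+$, together with all roots of positive degree, gives
a positive system $\Delta^+$. It has a base $\Sigma$, the Weyl vector
$\rho=h^\vee\Lambda_0+\dot\rho$, and the Weyl denominator
$$D=\prod_{\alpha\in\Delta^+_{\ol0}}(1-e^{-\alpha})^{\dim\fg_\alpha}
\prod_{\alpha\in\Delta^+_{\ol1}}(1+e^{-\alpha})^{-1}.$$
We write $S^+:=S\cap\Delta^+$. The corresponding objects for $\fg^\#$ are
$\rho^\#=h^\#\Lambda_0+\dot\rho^\#$ and $D^\#$.

We shall vary $\dD^+$, but the positive roots of $\fg^\#$ stay fixed. Let
$y\in\RR\dD^\#$ lie in the closed fundamental chamber. We say that $\dD^+$ is
{\em adapted to $y$} if it contains the positive roots of $\dot\fg^\#$ and
$(y,\alpha)\geq0$ for all $\alpha\in\dD^+$. Such a system is obtained by a small
perturbation of the functional $(y,-)$.

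\subsection{Roots}\label{roots}
The following standard facts can be read off from the lists of roots
in~\cite{Ksuper}; for (R4) see also~\cite{GS22}, Section 1.
\begin{itemize}
\item[(R1)] A root of negative square length is orthogonal to $\Delta^\#$. If a
root $\alpha$ has positive square length, then $\alpha$ or $2\alpha$ lies in
$\Delta^\#$.
\item[(R2)] If $\beta\in\dD$ is odd, then $\ol\beta$ is a weight of the standard
$\dot\fg^\#$-module or of its dual (of the spin module for $F(4)$), and
$\ol\beta\neq0$ if $\beta$ is isotropic. So $\ol\beta$ lies in the convex hull
of $\dD^\#$, and for $\alpha\in\dD^\#$ the number
$\langle\beta,\alpha^\vee\rangle$ is at most $1$ if $\alpha$ is long and at
most $2$ if $\alpha$ is short.
\item[(R3)] If $\alpha,\beta$ are non-orthogonal isotropic roots, then
$\beta=\pm s_\eta\alpha$ for an even root $\eta\in\QQ\alpha+\QQ\beta$ with
$\eta/2\notin\Delta$. Namely, one of $\alpha\pm\beta$ is a root, and we take it
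for $\eta$ if its half is not a root. Otherwise, which happens only for
$\osp(2m+1|2n)$ and $G(3)$, we take one half of the other vector.
\item[(R4)] If $\alpha$ is a non-isotropic real root, then
$\langle\ZZ\Delta,\alpha^\vee\rangle$ lies in $\ZZ$, and in $2\ZZ$ for odd
$\alpha$. If moreover $\alpha/2\notin\Delta$, then
$\langle\rho,\alpha^\vee\rangle$ is an integer, which is odd for odd $\alpha$.
\item[(R5)] $\sum_{\alpha\in\dD^+}(-1)^{p(\alpha)}(\alpha,y)^2=h^\vee(y,y)$ for
$y\in\RR\dD^\#$, where $p$ is the parity. The same holds for $\dD^\#$, with
$h^\#$ in place of $h^\vee$.
\end{itemize}

\subsection{Admissibility}\label{defadm}
The category $\CO$ consists of the weight modules with finite-dimensional weight
spaces whose weights lie in finitely many sets $\mu-\ZZ_{\geq0}\Sigma$. Its
objects of level $k$ are $V^k(\fg)$-modules (for $\fgl(n|n)$ it is understood
that the centre of $\dot\fg$ acts by zero). When restricting to $\fg^\#$ we keep
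the action of $\fh$. The irreducible highest weight modules over $\fg$ and
$\fg^\#+\fh$ are denoted by $L(\nu)$ and $L^\#(\nu)$. For $N\in\CO$ the
multiplicities $[N:L^\#(\nu)]$ are the coefficients in the unique expansion of
$\ch N$ in the characters $\ch L^\#(\nu)$, see~\cite{DGK}. Set
$$Z(N):=D^\#e^{\rho^\#}\ch N,\qquad
R(\lambda):=\{\alpha\in\Delta^\#\mid\langle\lambda,\alpha^\vee\rangle\in\ZZ\}.$$
The set $R(\lambda)$ is unchanged if $\rho^\#$ or an element of $\ZZ\Delta$ is
added to $\lambda$. Reflections act on formal series term by term.

The definitions in the rest of \S\,\ref{defadm} are those of~\cite{GK}.

\subsubsection{}
For $\xi\in\fh^*$ let $I_\xi$ be the set of real roots $\alpha$ such that
$\alpha/2\notin\Delta$ and $2(\xi,\alpha)=j(\alpha,\alpha)$ for an integer $j$,
which is required to be odd if $2\alpha\in\Delta$. Call
$X\subset\Delta^{\ree}$ {\em closed} if for all $\alpha,\beta\in X$
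\begin{itemize}
\item[(C1)] $s_\alpha\beta\in X$ when $(\alpha,\alpha)\neq0$;
\item[(C2)] $\{\alpha\pm\beta\}\cap\Delta^{\ree}\subset X$ when
$(\alpha,\alpha)=0\neq(\alpha,\beta)$;
\item[(C3)] $2\alpha\in X$ when $2\alpha$ is a root.
\end{itemize}
Let $\Delta_\xi$ be the smallest closed set containing $I_\xi$. Clearly
$\Delta_\xi=-\Delta_\xi$, and (R4) gives
\begin{equation}\label{RI}
R(\lambda)=\{\alpha\in\Delta^\#\mid \alpha\in I_{\lambda+\rho}\text{ or }
\alpha/2\in I_{\lambda+\rho}\}\subset\Delta_{\lambda+\rho}.
\end{equation}
If $\Delta_{\lambda+\rho}$ is the same for all subquotients $L(\lambda)$ of
$N\in\CO$, this set is denoted by $\Delta_N$.

\subsubsection{Definition}
A module $N\in\CO$ of level $k$ is {\em admissible} if $k\neq-h^\vee$, the set
$\Delta_N$ is defined, and $S:=\Delta_N\cap\Delta^\#$ has two properties:
$\QQ S=\QQ\Delta^\#$, and $Z(N)$ is $W[S]$-anti-invariant. A level $k$ is
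{\em admissible} if $L(k\Lambda_0)$ is admissible. It is {\em principal} if,
moreover, $\Delta_{k\Lambda_0+\rho}$ is isometric to $\Delta^{\ree}$. Here $X$
is {\em isometric} to $X'$ if some form-preserving linear map between their
spans restricts to a bijection $X\to X'$.

\subsection{Three known theorems}\label{quoted}
Call $\xi\in\fh^*$ {\em dominant} if $(\xi,\delta)\in\QQ_{>0}$ and
$\langle\xi,\alpha^\vee\rangle>0$ for all $\alpha\in R(\xi)^+$. The module
$L^\#(\nu)$ is admissible in the sense of Kac and Wakimoto if $\nu+\rho^\#$ is
dominant and $\QQ R(\nu)=\QQ\Delta^\#$.

\subsubsection{Kac--Wakimoto}\label{KW}
(\cite{KW88}, Theorem 1; \cite{KW89}, Theorem 4.1.)
{\em If $\nu+\rho^\#$ is dominant, then
$$Z(L^\#(\nu))=\sum_{w\in W[R(\nu)]}\sgn(w)\,e^{w(\nu+\rho^\#)}.$$
A module in the category $\CO$ for $\fg^\#$, all of whose irreducible
subquotients are of this form, is completely reducible.}

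The last assertion applies to restrictions of $\fg$-modules from $\CO$, since
these are sums of their cyclic submodules.

\subsubsection{Arakawa}\label{Ar}
(\cite{A}, Main Theorem.)
{\em Let $L^\#(k\Lambda_0)$ be admissible and let $\nu$ have level $k$. Then
$L^\#(\nu)$ is a $V_k(\fg^\#)$-module if and only if it is admissible and
$R(\nu)$ is isometric to $R(k\Lambda_0)$.}

\subsubsection{Kac--Kazhdan}\label{KK}
A {\em step} is a passage from $\xi$ to $\xi-j\alpha$, where
$\alpha\in I_\xi^+$, $j\in\ZZ_{>0}$, $2(\xi,\alpha)=j(\alpha,\alpha)$, and $j=1$
if $\alpha$ is isotropic. Steps preserve $(\xi,\xi)$. The formula for the
Shapovalov determinant has the following well-known consequences
(\cite{KK}, \cite{DGK}; for superalgebras see~\cite{GK07} and the recent
account~\cite{G}).

{\em Let the level be different from $-h^\vee$. If $L(\xi-\rho)$ is a
subquotient of the Verma module $M(\nu)$, or if $e^\xi$ occurs in
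$De^\rho\ch L(\nu)$, then a sequence of steps leads from $\nu+\rho$ to $\xi$.
If $L(\nu)$ and $L(\nu')$ are subquotients of an indecomposable module in $\CO$,
then $\nu+\rho$ and $\nu'+\rho$ are connected by steps and their inverses.}

\subsection{}\label{lemstep}
\begin{stmt}{Lemma}
Let $\alpha\in I_\xi$. Put $\xi':=s_\alpha\xi$ if $\alpha$ is non-isotropic, and
$\xi':=\xi\pm\alpha$ if $\alpha$ is isotropic. Then $\Delta_{\xi'}=\Delta_\xi$.
In particular, steps do not change $\Delta_\xi$.
\end{stmt}
\begin{proof}
In the first case $\Delta_{\xi'}=s_\alpha\Delta_\xi=\Delta_\xi$. In the second
case it suffices, by symmetry, to prove $I_{\xi'}\subset\Delta_\xi$. The sets
$I_\xi$ and $I_{\xi'}$ contain the same roots orthogonal to $\alpha$ and, by
(R4), the same non-isotropic roots. Let $\beta\in I_{\xi'}$ be isotropic with
$(\alpha,\beta)\neq0$, and take $\eta$ as in (R3). Since $\xi'$ is orthogonal to
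$\alpha$ and $\beta$, we have $\eta\in I_{\xi'}$, hence $\eta\in I_\xi$. Thus
$\beta=\pm s_\eta\alpha\in\Delta_\xi$.
\end{proof}

\section{Admissible modules and admissible levels}
In this section we extract from the definition of admissibility the few
consequences that will be needed.

\subsection{}\label{lemres}
\begin{stmt}{Lemma}
Let $N\in\CO$ be a non-zero module with weights in $\lambda+\ZZ\Delta$. Let $S$
be a $W[S]$-stable set such that $R(\lambda)\subset S\subset\Delta^\#$ and
$\QQ S=\QQ\Delta^\#$. If $Z(N)$ is $W[S]$-anti-invariant, then $S=R(\lambda)$
and $N$ is a direct sum of admissible modules $L^\#(\nu)$.
\end{stmt}
\begin{proof}
Write $Z(N)=\sum c_\xi e^\xi$, and order $\fh^*$ by means of
$\ZZ_{\geq0}\Sigma$. If $c_\xi\neq0$ and $\alpha\in S^+$, then
$c_{s_\alpha\xi}=-c_\xi$, so $\langle\xi,\alpha^\vee\rangle\alpha$ is a non-zero
element of $\ZZ\Delta$. Therefore
\begin{equation}\label{alt}
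s_\alpha\xi>\xi\quad\text{ or }\quad\langle\xi,\alpha^\vee\rangle\in\QQ_{>0}.
\end{equation}
Fix a maximal element $\xi_0$ of $\supp Z(N)$. It takes positive rational values
on $S^+$.

The set $S$ is infinite: a finite group $W[S]$ would fix a weight of level one,
and this weight would be orthogonal to $\QQ S\ni\delta$. So $S$ contains two
roots $\alpha$, $\alpha+j\delta$ with $j>0$, and with them all roots
$\pm\alpha+2j\ZZ\delta$. Hence a positive multiple of $\delta$ is a sum of two
roots from $S^+$, and $(\xi_0,\delta)\in\QQ_{>0}$.

By~(\ref{alt}), every $W[R(\lambda)]$-orbit in $\supp Z(N)$ now contains a
dominant weight, namely its maximal element. A dominant weight is unique in its
orbit and has trivial stabilizer. So \S\,\ref{KW} gives
$$\ch N=\sum_{\xi\text{ dominant}}c_\xi\,\ch L^\#(\xi-\rho^\#).$$
It follows that $c_\xi\geq0$ for all dominant $\xi$, and, again by
\S\,\ref{KW}, that $N$ is a direct sum of modules $L^\#(\xi-\rho^\#)$ with
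dominant $\xi$.

It remains to prove $S=R(\lambda)$. The root subsystem $S$ is generated, under
reflections, by its simple roots, that is, by the $\alpha\in S^+$ such that
$s_\alpha$ permutes $S^+\setminus\{\alpha\}$ (\cite{KT}, \S\,2.2). Suppose that
such an $\alpha$ is not in $R(\lambda)$. Then both $\xi_0$ and $s_\alpha\xi_0$
are positive on $R(\lambda)^+$, so both are dominant. This is impossible, since
their coefficients have opposite signs.
\end{proof}

\subsection{The root $\gamma$}\label{level}
For the rest of the paper $k$ is an admissible level. Put
$$\Gamma:=\Delta_{k\Lambda_0+\rho},\qquad R:=R(k\Lambda_0).$$
By~(\ref{RI}), Lemma~\ref{lemres} applies to $L(k\Lambda_0)$ and
$S=\Gamma\cap\Delta^\#$. In particular, the highest weight vector of
$L(k\Lambda_0)$ generates an irreducible $\fg^\#$-module. We obtain
\begin{equation}\label{first}
\Gamma\cap\Delta^\#=R,\qquad k\text{ is admissible for }\fg^\#,\qquad
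J^\#\subset J.
\end{equation}

Let $q>0$ be the denominator of the rational number $k$. Let $\theta$,
$\theta_s$ be the highest root and the highest short root of $\dD^\#$, and let
$r^\vee$ be its lacety. For $\alpha\in\dD^\#$ one has $j\delta+\alpha\in R$
exactly when $2jk/(\alpha,\alpha)\in\ZZ$. As is well known~\cite{KW08}, the
simple roots of $R^+$ are those of $\dot\fg^\#$ together with
$$\gamma:=u\delta-\vth,\qquad\text{where }\
(u,\vth):=\begin{cases}(q,\theta)&\text{if }\gcd(q,r^\vee)=1,\\
(q/r^\vee,\theta_s)&\text{otherwise.}\end{cases}$$

\subsection{}\label{lemGamma}
\begin{stmt}{Lemma}
\begin{itemize}
\item[(i)] The set $\Gamma$ does not depend on $\dD^+$, and it contains $\dD$.
\item[(ii)] The degree of every isotropic root in $\Gamma$ is divisible by $q$.
\item[(iii)] If $\vth\neq\theta$, then $\dot\fg$ is $\osp(1|2n)$ or
$\osp(2m+1|2n)$ with $m>n$.
\end{itemize}
\end{stmt}
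\begin{proof}
(i) A simple root $\alpha$ of $\dD^+$ lies in $I_{k\Lambda_0+\rho}$. Crossing the
wall of $\alpha$ replaces $\rho$ by $\rho+\alpha$ if $\alpha$ is isotropic, and
by $s_\alpha\rho$ otherwise. By Lemma~\ref{lemstep} this preserves $\Gamma$. Any
two positive systems are connected by such crossings, and each root of $\dD$, or
its half, is simple for some positive system.

(ii) Let $j\delta+\beta\in\Gamma$ with isotropic $\beta\in\dD$. By (R2) there is
a long root $\alpha\in\dD^\#$ with $(\beta,\alpha)=1$. The root
$s_\alpha\beta=\beta-\alpha$ lies in $\Gamma$ and is not orthogonal to $\beta$.
By (C2), $j\delta+\alpha\in\Gamma\cap\Delta^\#=R$, that is, $jk\in\ZZ$.

(iii) In all other cases with $r^\vee>1$ (row 3 of the table with $M,n\geq2$,
and rows 4, 5) there is an isotropic $\beta\in\dD$ with
$\langle\beta,\theta_s^\vee\rangle=1$. If $\vth=\theta_s$, then
$s_\gamma\beta\in\Gamma$ has degree $q/r^\vee$, contrary to (ii).
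\end{proof}

\section{Subquotients of the vacuum module}
The aim of this section is the following statement.

\subsection{}\label{prop}
\begin{stmt}{Proposition}
Let $L$ be an irreducible subquotient of $V^k$. If $s_\gamma Z(L)=-Z(L)$, then
$L\cong L(k\Lambda_0)$.
\end{stmt}

\subsection{Notation}\label{notvac}
Put $\kappa:=k+h^\vee\neq0$. For $\mu\in\RR\dD$ set
$$\|\mu\|:=\max\{(\mu,w\vth)\mid w\in W[\dD^\#]\}.$$
This is a norm on $\RR\dD^\#$, and $\|\mu\|=\|\ol\mu\|$. We also set
$$h':=\begin{cases}
h^\vee&\text{if }\vth=\theta,\ \theta/2\notin\dD,\\
h^\vee-\frac12&\text{if }\vth=\theta,\ \theta/2\in\dD,\\
(\dot\rho,\vth)&\text{if }\vth\neq\theta.\end{cases}$$
In the last line $\dD^+$ is adapted to $\vth$, so that
$h'=\frac14\sum_{\alpha\in\dD}(-1)^{p(\alpha)}|(\alpha,\vth)|$.

Let $L$ be any irreducible subquotient of $V^k$. Its weights have the form
$k\Lambda_0+\mu-j\delta$ with $\mu\in\ZZ\dD$ and $j\in\ZZ_{\geq0}$. Let $d$ be
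the least $j$ which occurs, and let $E$ be the corresponding component of $L$.
It is a finite-dimensional irreducible $\dot\fg$-module, so its set of weights
is $W[\dD^\#]$-stable.

For any choice of $\dD^+$ we have $L=L(\nu)$ with
$\nu=k\Lambda_0+\lambda-d\delta$, where $\lambda$ is the highest weight of $E$.
Put $F:=De^\rho\ch L$. Since $V^k$ is a quotient of $M(k\Lambda_0)$,
\S\,\ref{KK} and Lemmas~\ref{lemstep}, \ref{lemGamma}\,(i) give
\begin{gather}
d\delta-\lambda\in\ZZ_{\geq0}\Gamma^+,\qquad
(\lambda,\lambda+2\dot\rho)=2\kappa d,\label{link1}\\
\nu+\rho-\xi\in\ZZ_{\geq0}\Gamma^+,\qquad(\xi,\xi)=(\nu+\rho,\nu+\rho)
\qquad\text{for }\xi\in\supp F.\label{link2}
\end{gather}

\subsection{}\label{lemdeg}
\begin{stmt}{Lemma}
One has $(y,\mu)\leq\frac du\|y\|$ for all $y\in\RR\dD^\#$ and all weights $\mu$
of $E$.
\end{stmt}
\begin{proof}
We may assume that $y$ lies in the closed fundamental chamber, so
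$\|y\|=(y,\vth)$. Take $\dD^+$ adapted to $y$, and consider the linear function
$$f(\alpha):=(y,\alpha)+\frac{\|y\|}{u}\deg\alpha.$$
It is non-negative on the simple roots of $R^+$, hence on $R^+$. By (R1) and
(\ref{first}) it is non-negative on all non-isotropic roots of $\Gamma^+$.

Let $j\delta+\beta\in\Gamma^+$ be isotropic, with $\beta\in\dD$. If $j=0$, then
$f(\beta)\geq0$ by the choice of $\dD^+$. If $j>0$, then $q$ divides $j$, so
$j\delta+\dD^\#\subset R^+$; as $\ol\beta$ is in the convex hull of $\dD^\#$, we
get $f(j\delta+\beta)\geq0$.

Now~(\ref{link1}) gives $f(d\delta-\lambda)\geq0$. Hence
$(y,\mu)\leq(y,\lambda)\leq\frac du\|y\|$.
\end{proof}

\subsection{}\label{lemlev}
\begin{stmt}{Lemma}
If $s_\gamma Z(L)=-Z(L)$, then $\|\mu\|\leq u\kappa-h'$ for all weights $\mu$ of
$E$.
\end{stmt}
\begin{proof}
Take $\dD^+$ adapted to $\vth$. Then $\|\mu\|\leq(\lambda,\vth)$, and we shall
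bound $(\lambda,\vth)$. Choose an $\RR$-linear map $\htt:\fh^*\to\RR$ equal to
$1$ on $\Sigma$, and put
$$\varphi(\xi):=\htt(\xi)+\htt(s_\gamma\xi).$$
Then $\varphi$ is $s_\gamma$-invariant, $\varphi(\gamma)=0$, and
$\varphi(\alpha)>0$ whenever $\alpha$ and $s_\gamma\alpha$ are both positive
roots. For a series $Y$ let $\tp Y$ be the sum of its terms $c\,e^\xi$ with the
largest value of $\varphi(\xi)$. We compute $\tp$ for both factors in
$$Z(L)=FQ,\qquad Q:=D^\#e^{\rho^\#}/(De^\rho).$$

{\em The factor $F$.} For $\beta\in\dD$ one has
$s_\gamma(j\delta+\beta)=(j+u\langle\beta,\vth^\vee\rangle)\delta+s_\vth\beta$.
As $\dD^+$ is adapted to $\vth$, the positive odd roots which $s_\gamma$ makes
negative form the finite set
$$B=\{j\delta-\beta\mid\beta\in\dD^+_{\ol1},\ \
0<j<u\langle\beta,\vth^\vee\rangle\}.$$
By (R2), $u\langle\beta,\vth^\vee\rangle\leq q$. So, by
Lemma~\ref{lemGamma}\,(ii), no isotropic root of $\Gamma^+$ lies in $B$. By (R1)
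and~(\ref{first}), a non-isotropic root of $\Gamma^+$ is either fixed by
$s_\gamma$ or proportional to a root of $R^+$; and $s_\gamma$ permutes
$R^+\setminus\{\gamma\}$. Therefore $\varphi>0$ on
$\Gamma^+\setminus\QQ\gamma$.

By~(\ref{link2}), $\tp F$ contains $e^{\nu+\rho}$, and its exponents have the
form $\nu+\rho-t\gamma$, where $t\gamma$ is a sum of positive roots proportional
to $\gamma$. These exponents have the same square length, so there are at most
two of them.

{\em The factor $Q$.} The series $Q$ is the product of the finite sum
$$Q_B:=e^{\rho^\#-\rho}\prod_{\alpha\in B}(1+e^{-\alpha}),$$
of the factors $1+e^{-\alpha}$ with $\alpha\in\Delta^+_{\ol1}\setminus B$, and of
factors $(1-e^{-\alpha})^{-1}$ with $\alpha\in\Delta^+_{\ol0}$ orthogonal to
$\Delta^\#$. In the last two groups $\varphi(\alpha)>0$, so $\tp Q=\tp Q_B$.

Let us check that $Q_B$ is $s_\gamma$-invariant. Since $s_\gamma B=-B$, the sum
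$b$ of the elements of $B$ is proportional to $\gamma$, and the invariance
amounts to $(b,\gamma)=2(\rho^\#-\rho,\gamma)$. By (R1) and (R5),
\begin{align*}
(b,\gamma)&=\sum_{\beta\in\dD^+_{\ol1}}
\bigl(u\langle\beta,\vth^\vee\rangle-1\bigr)(\beta,\vth)\\
&=2u(h^\#-h^\vee)-2(\dot\rho^\#-\dot\rho,\vth)=2(\rho^\#-\rho,\gamma).
\end{align*}

{\em Conclusion.} Both $\tp F$ and $\tp Q$ are non-zero elements of the group
ring of $\fh^*$, which is a domain. Thus $\tp Z(L)=\tp F\cdot\tp Q$. The
left-hand side is $s_\gamma$-anti-invariant and $\tp Q$ is invariant, so $\tp F$
is anti-invariant. Consequently $s_\gamma(\nu+\rho)=\nu+\rho-t\gamma$ is a second
exponent of $\tp F$. This forces $t\geq\frac12$, and $t\geq1$ if
$\vth/2\notin\dD$. Pairing with $\gamma$ we get
$$(\lambda,\vth)=u\kappa-(\dot\rho,\vth)-\tfrac t2(\vth,\vth).$$
This proves the lemma for $\vth\neq\theta$. If $\vth=\theta$, then
$(\alpha,\theta)\in\{0,1\}$ for all $\alpha\in\dD^+\setminus\{\theta\}$, so (R5)
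gives $(\dot\rho,\theta)=h^\vee-1$. Then
$(\lambda,\theta)=u\kappa-(h^\vee-1+t)\leq u\kappa-h'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
By Lemma~\ref{lemcas} below, we can choose $\dD^+$ and $y\in\RR\dD^\#$ so that
$\|y\|\leq h'$ and
\begin{equation}\label{cas}
2\kappa d=(\lambda,\lambda+2\dot\rho)\leq(\ol\lambda,\ol\lambda+2y).
\end{equation}
Lemma~\ref{lemlev} gives $\|\lambda\|+\|y\|\leq u\kappa$; in particular,
$\kappa>0$. Applying Lemma~\ref{lemdeg} to the vector $\ol\lambda+2y$ and the
weight $\lambda$, we obtain
$$2\kappa d\ \leq\ \frac du\bigl(\|\lambda\|+2\|y\|\bigr)\ \leq\
2\kappa d-\frac du\|\lambda\|.$$
So $d=0$ or $\ol\lambda=0$, and in the latter case $d=0$ by~(\ref{cas}). The
degree zero component of $V^k$ is spanned by the vacuum vector, hence
$L\cong L(k\Lambda_0)$.\qed

\section{$V_k(\fg)$-modules}

\subsection{Proof of Theorem~\ref{thm1}}
By~(\ref{first}), $k$ is admissible for $\fg^\#$, and the $\fg$-submodule $J_1$
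generated by $J^\#$ lies in $J$. As $k$ is non-critical, the Sugawara
construction shows that $J_1$ is also the ideal of $V^k(\fg)$ generated by
$J^\#$. The vertex superalgebra $V^k/J_1$ thus receives a homomorphism from
$V_k(\fg^\#)$, and so it is a $V_k(\fg^\#)$-module.

Suppose that $J/J_1$ has an irreducible subquotient $L$. By \S\,\ref{Ar}, all
irreducible $\fg^\#$-subquotients of $L$ are admissible. Their highest weights
lie in $k\Lambda_0+\ZZ\Delta$, so by \S\,\ref{KW} the series $Z(L)$ is
$W[R]$-anti-invariant. Proposition~\ref{prop} gives $L\cong L(k\Lambda_0)$. But
$k\Lambda_0$ is not a weight of $J$. Hence $J=J_1$.

Finally, let $N$ be any $V^k(\fg)$-module. The vectors $v$ with $Y(v,z)N=0$ form
an ideal. This ideal contains $J$ if and only if it contains $J^\#$.\qed

\subsection{Proof of Theorem~\ref{thm2}}
Let $L(\lambda)$ be a subquotient of $N$. Since $N$ is indecomposable, its
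weights lie in $\lambda+\ZZ\Delta$. By \S\,\ref{KK} and Lemma~\ref{lemstep}, the
set $\Delta_N$ is defined and equals $\Delta_{\lambda+\rho}$.

\subsubsection{}
Assume (a). By Lemma~\ref{lemres}, $N$ is a direct sum of admissible modules
$L^\#(\nu)$ with $R(\nu)=\Delta_N\cap\Delta^\#$, and this set is isometric to
$\Gamma\cap\Delta^\#=R$. Now (b) follows from \S\,\ref{Ar} and
Theorem~\ref{thm1}.

\subsubsection{}
Assume (b). By Theorem~\ref{thm1} and \S\S\,\ref{KW}, \ref{Ar}, the set
$R(\lambda)$ spans $\QQ\Delta^\#$ and is isometric to $R$, and $Z(N)$ is
$W[R(\lambda)]$-anti-invariant. In view of~(\ref{RI}), it remains to show that
\begin{equation}\label{incl}
\Delta_{\lambda+\rho}\cap\Delta^\#\subset R(\lambda).
\end{equation}
For $\osp(1|2n)$ there are no isotropic roots, so the real roots proportional to
elements of $R(\lambda)$ form a closed set containing $I_{\lambda+\rho}$. This
gives~(\ref{incl}).

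In the other cases let $\ell:=1,1,2,2,3$ for rows $1,\dots,5$ of the table. The
ring $A:=\ZZ[1/\ell]$ contains $h^\vee$ and all scalar products of roots. We
claim that $\gcd(q,\ell)=1$. For $\dot\fg\neq\osp(3|2)$ this follows from
Lemma~\ref{lemGamma}\,(iii). If $\dot\fg=\osp(3|2)$ and $q$ is even, then
by~(\ref{RI}) and~(\ref{first}) each root of square length $2$ in $\Gamma$ is
twice a root of $\Gamma$. Since $\delta+\theta$ is not twice a root, $k$ is then
not principal, and this case is excluded.

Put $A_\alpha:=A+\frac12(\alpha,\alpha)\ZZ$, and consider
$$X:=\{\alpha\in\Delta^{\ree}\mid(\lambda+\rho,\alpha)\in A_\alpha\}
\supset I_{\lambda+\rho}.$$
This set is closed. Indeed, (C1) holds because
$\langle\beta,\alpha^\vee\rangle A_\alpha\subset A$; (C2) holds because
$A_\alpha=A$ and $A_{\alpha\pm\beta}=A_\beta$ for isotropic $\alpha$; and (C3)
holds because $2A_\alpha\subset A$. Hence $\Delta_{\lambda+\rho}\subset X$.

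Take $\alpha\in X\cap\Delta^\#$. As $R(\lambda)$ is isometric to $R$, its image
modulo $\delta$ has as many elements as $\dD^\#$. So
$\alpha+j\delta\in R(\lambda)\subset X$ for some $j\in\ZZ$. Then
$j(k+h^\vee)\in A_\alpha$, and since $2/(\alpha,\alpha)\in\ZZ$, the number
$$\frac{2jk}{(\alpha,\alpha)}
=\langle\lambda,(\alpha+j\delta)^\vee\rangle-\langle\lambda,\alpha^\vee\rangle$$
lies in $A\cap\frac1q\ZZ=\ZZ$. Thus $\alpha\in R(\lambda)$, which
proves~(\ref{incl}).\qed

\appendix
\section{An estimate for the Casimir operator}\label{app}
Here we work in the finite root system $\dD$, in the coordinates
$\veps_i,\delta_j$ of~\cite{Ksuper}. The norm and the number $h'$ are as in
\S\,\ref{notvac}. Recall that $\vth=\theta$, except possibly in the two cases of
Lemma~\ref{lemGamma}\,(iii).

\subsection{}\label{lemcas}
\begin{stmt}{Lemma}
Let $E$ be a finite-dimensional irreducible $\dot\fg$-module with weights in
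$\ZZ\dD$. There are a positive system $\dD^+$ and a vector $y\in\RR\dD^\#$ such
that $\|y\|\leq h'$ and the highest weight $\lambda$ of $E$ satisfies
$$(\lambda,\lambda+2\dot\rho)\leq(\ol\lambda,\ol\lambda+2y).$$
\end{stmt}

The proof is given in \S\S\,\ref{typeA}, \ref{other}.

\subsection{Row 1}\label{typeA}
Write $m-n=a+b$ with integers $a,b$ such that $b-a\in\{0,1\}$. Take for simple
roots the differences of neighbours in the sequence
$$\veps_1,\dots,\veps_a,\ \ \veps_{a+1},\delta_1,\veps_{a+2},\delta_2,\dots,
\veps_{a+n},\delta_n,\ \ \veps_{a+n+1},\dots,\veps_m.$$
Then $\dot\rho$ has the same scalar products with the roots as
$z=\sum z_i\veps_i$, where
$$(z_1,\dots,z_m)=(\underbrace{a,\dots,2,1}_{a},\ \underbrace{0,\dots,0}_{n},\
\underbrace{0,-1,\dots,1-b}_{b}).$$
Put $y:=\ol z$. Then $\|y\|=z_1-z_m\leq m-n=h'$. The number
$\sigma:=2\sum z_i=(a+b)(a-b+1)$ is $0$ or $m-n$.

Write $\lambda=\sum x_i\veps_i+\sum v_j\delta_j$ with integers $x_i,v_j$, and put
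$s:=\sum x_i=-\sum v_j$. Then
$$(\lambda,\lambda+2\dot\rho)-(\ol\lambda,\ol\lambda+2y)
=\frac{s^2+\sigma s}{m}-\sum v_j^2.$$
This is non-positive, because $s^2\leq n\sum v_j^2$ and $|s|\leq\sum v_j^2$.

\subsection{Rows 2--5}\label{other}
We use positive systems in which the sign of a root $\alpha$ with
$\ol\alpha\neq0$ depends only on $\ol\alpha$. Then $\dot\rho=z+\rho'$, where
$z\in\RR\dD^\#$ and $\rho'$ is the Weyl vector of the roots orthogonal to
$\dD^\#$. These roots form a system of type $\fsp_{2n}$, $\osp(1|2n)$, $\fso_M$,
$\fsl_2$ or $\osp(1|2)$, so $\rho'$ is a non-negative combination of positive even
roots of this system. The form is negative definite on the orthogonal complement
of $\dD^\#$ in $\RR\dD$, and $\langle\lambda,\alpha^\vee\rangle\geq0$ for all
$\alpha\in\dD^+_{\ol0}$. Hence
$(\lambda-\ol\lambda,\lambda-\ol\lambda+2\rho')\leq0$, that is,
$$(\lambda,\lambda+2\dot\rho)\leq(\ol\lambda,\ol\lambda+2z).$$
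It is therefore enough to find $y$ with $(\ol\lambda,z)\leq(\ol\lambda,y)$ and
$\|y\|\leq h'$.

\subsubsection{Exceptional cases}
We take $y:=z$. For $F(4)$ the lexicographic order on
$\veps_1,\veps_2,\veps_3$ gives
$z=\dot\rho^\#-2\veps_1=\frac12(\veps_1+3\veps_2+\veps_3)$, so $\|z\|=2<h'$. For
$G(3)$ one has $z=\dot\rho^\#-2\theta_s=\theta-\theta_s$. This is a short root,
so $\|z\|=1<h'$.

\subsubsection{Case $\osp(M|2n)$}
Let $e_1,\dots,e_l$ be those of the vectors $\veps_i,\delta_j$ which span
$\RR\dD^\#$. Their signed permutations preserve $\dD$ and the norm. Choose a
weight $\mu$ of $E$ with maximal $(\ol\mu,\ol\mu)$. After renumbering the $e_i$
and changing their signs, $\ol\mu=\sum x_ie_i$ with
$x_1\geq\dots\geq x_l\geq0$.

Order the roots lexicographically, starting with $e_1,\dots,e_l$. Then
$(\ol\mu,\alpha)\geq0$ for all $\alpha\in\dD^+$, so
$(\ol\mu,\ol\lambda)\geq(\ol\mu,\ol\mu)$. By the choice of $\mu$ this forces
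$\ol\lambda=\ol\mu$. For this order
$$z=\sum_{i=1}^l(c-i)e_i,\qquad c=\frac{h^\vee}2+1\ \text{ in row 2},\qquad
c=h^\vee\ \text{ in row 3}.$$
Put $y:=\sum y_ie_i$ with $y_i:=\max(c-i,0)$. Since all $x_i\geq0$, we have
$(\ol\lambda,z)\leq(\ol\lambda,y)$. It remains to bound $\|y\|$.
\begin{itemize}
\item[$\bullet$] In row 2 with $\vth=\theta$, one has
$\|y\|=y_1+y_2\leq2y_1=h^\vee=h'$.
\item[$\bullet$] In row 3 with $\vth=\theta$, one has $h^\vee\geq\frac12$, so
$\|y\|=y_1=\max(h^\vee-1,0)\leq h^\vee-\frac12\leq h'$.
\item[$\bullet$] Let $\vth\neq\theta$. The highest short root for our order is
$\vth'=e_1$ for $\osp(2m+1|2n)$, where $y_1=c-1$, and $\vth'=e_1+e_2$ for
$\osp(1|2n)$, where $y=z$. In both cases $(\vth',\alpha)\geq0$ for all
$\alpha\in\dD^+$, and $\|y\|=(y,\vth')=(\dot\rho,\vth')=h'$.
\end{itemize}
This completes the proof of Lemma~\ref{lemcas}.\qed

\end{document}
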